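\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\setlist[enumerate]{label=(\arabic*),font=\upshape}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\F{\mathbb F_\ell}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\bK{\mathbf K}
\newcommand\bA{\mathbf A}
\newcommand\bL{\mathbf L}
\newcommand\mc{\mathcal}
\newcommand\tI{\tilde I}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\res{res}
\DeclareMathOperator\cores{cor}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator*\colim{colim}

\title{Heisenberg Representations and the Algebraic $K$-Theory of Fields}
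\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Kummer theory recovers the multiplicative group of a field $F$, completed at a prime $\ell$, from the one-dimensional representations of its absolute Galois group $G_F$. Carlsson \cite{C2} proposed that the higher $K$-groups can be recovered from the representations of all dimensions. The tool is the derived completion $(-)^\wedge$ of \cite{C1}, taken along the map which sends a representation to its dimension mod $\ell$. It applies to the representation ring $R[G_F]$, and to the $K$-theory spectrum $\bK(k,G_F)$ of the representations over a field $k$.

Suppose that $F$ has characteristic zero and contains an algebraically closed field $k$. The main theorems of Carlsson and Joshua \cite[Theorems 1.1 and 1.2]{CJ} assert that
\begin{equation}\label{claim}
\pi_iR[G_F]^\wedge\cong K^M_i(F)^\wedge_\ell\qquad\text{and}\qquad \bK(k,G_F)^\wedge\simeq\bK(F)^\wedge_\ell .
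\end{equation}
In this paper we show that both assertions are false in general, already for $F=\mathbb C(t)$ and $i=1$. We determine exactly the fields for which they hold. We also prove corrected statements, which do recover Milnor and Quillen $K$-theory from representation theory. These need neither characteristic zero nor an algebraically closed subfield.

Call $F$ \emph{admissible} if $\operatorname{char}F\ne\ell$ and $F$ contains the group $\mu$ of all $\ell$-power roots of unity. For such a field the groups $K_i^M(F)^\wedge_\ell$ are torsion free. We fix identifications of $\mu$ with $\Q_\ell/\Z_\ell$ and with a subgroup of $\mathbb C^\times$, and $R[G]$ denotes the ring of continuous complex representations.

\begin{Theorem}\label{main}
Let $F$ be admissible, and let $G=G_F$.
\begin{enumerate}
\item There are homomorphisms of graded rings, natural for field extensions,
$$K^M_*(F)^\wedge_\ell\xrightarrow{\ \sigma\ }\pi_*R[G]^\wedge\xrightarrow{\ \rho\ }K^M_*(F)^\wedge_\ell,\qquad \rho\sigma=\mathrm{id}.$$
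\item In degree one, the kernel of $\rho$ is killed by $\ell$. Hence $K^M_*(F)^\wedge_\ell$ is the degreewise $\ell$-adic completion of the subring of $\pi_*R[G]^\wedge/\mathrm{torsion}$ generated by the elements of degree one.
\item If the Sylow $\ell$-subgroups of $G$ are abelian, then $\rho$ is an isomorphism. If they are not, then $\pi_1R[G]^\wedge$ contains an element of order $\ell$, and so is not isomorphic to $K_1^M(F)^\wedge_\ell$.
\item If $F$ is finitely generated and of positive transcendence degree over an algebraically closed field, then $\pi_iR[G]^\wedge$ contains an element of order $\ell$ for every $i\ge1$.
\end{enumerate}
\end{Theorem}

For the spectrum level statement, put $\bA(G)=\colim_Q\tau_{\ge0}(KU_\ell^{BQ})$, where $Q$ runs over the finite quotients of $G$. Let $\beta\in\pi_2\bA(G)$ be the Bott element. If $k$ is algebraically closed of characteristic zero, then $\bA(G)^\wedge\simeq\bK(k,G)^\wedge$. In Section \ref{assembly} we extend Carlsson's representational assembly to a map of ring spectra
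$$\alpha:\bA(G_F)^\wedge\longrightarrow\bK(F)^\wedge_\ell$$
defined for every admissible field.

\begin{Theorem}\label{spectral}
Let $F$ be admissible, and let $G=G_F$.
\begin{enumerate}
\item For every $n\ge1$, $\alpha$ induces an isomorphism
$$\pi_*(\bA(G)^\wedge/\ell^n)\big/(\beta\text{-power torsion})\;\cong\;K_*(F;\Z/\ell^n).$$
\item $\alpha$ is an equivalence if and only if the Sylow $\ell$-subgroups of $G$ are abelian. Otherwise its source and target are not even abstractly equivalent.
\end{enumerate}
\end{Theorem}

\begin{Remark}
We do not compute the kernel of $\rho$. In particular, we do not know whether it is a torsion group in every degree.
\end{Remark}

\section{Motivation/Discussion}

The proofs in later sections do not depend on this one.

\subsection{Earlier work}

Carlsson \cite{C2} proved that the assembly is an equivalence when $F$ contains a separably closed field and $G_F$ is abelian and topologically finitely generated. In the arXiv version of that paper he wrote that he suspected the statement to be inadequate for non-abelian groups, but had no counterexample. He also proposed a variant for Green functors, which we do not consider. Lawson \cite{L} compared $R[G]^\wedge$ with spaces of unitary representations for nilpotent groups, and computed it for the $\ell$-adic Heisenberg group. The divisibility of the characters of all subgroups of $G_F$, which we use throughout, is the total torsion freeness of \cite{C3,CJ}.

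The proof of (\ref{claim}) relies on statement (3) in \cite[Section 10]{CJ}, which is taken from \cite{CJ2}. For a smooth variety $X$ with trivial action, that statement identifies the mod $\ell$ $K$-theory of $B_{geom}G_F\times X$ with that of $X_F$. This fails when $X$ is an elliptic curve and $F=k(X)$. The varieties $B$ which approximate $B_{geom}G_F$ are unirational, so $\Pic(B\times X)=\Pic(B)\oplus\Pic(X)$. Every class coming from $B\times X$ therefore has trivial determinant in
$$\Pic(X_F)/(\Pic(X)+\ell\Pic(X_F))=\operatorname{End}(X)/\ell,$$
and this group is not zero.

\subsection{The smallest example}

Let $\ell=2$, and let $G$ be the free pro-$2$ group of rank two. It is the absolute Galois group of an algebraic extension of $\mathbb C(t)$. Let $\hat G$ be its character group, with elements $\chi_1,\chi_2,\chi_3$ of order two. In $\bar R=R[G]/2$, let $\bar I$ be the augmentation ideal, and let $\mathfrak t$ be spanned by the representations induced from the groups $\ker\chi_i$. Then $\bar R/\mathfrak t=\mathbb F_2[\hat G/\hat G[2]]$.

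By Lemma \ref{idempotent} below, a representation $W$ of $\ker\chi_i$ satisfies $\Ind W\equiv(\dim W)(1+\chi_i)$ modulo $\bar I\mathfrak t$. The two-dimensional irreducible representation of a dihedral quotient of order $8$ is induced from all three subgroups. So the three classes $1+\chi_i$ agree modulo $\bar I\mathfrak t$. Their sum is $(1+\chi_1)(1+\chi_2)\in\bar I\mathfrak t$, and we conclude that $\mathfrak t=\bar I\mathfrak t$. Section \ref{completions} gives an exact sequence
$$\pi_1(R[G]^\wedge/2)\longrightarrow\pi_1(\bar R/\mathfrak t)^\wedge\cong\mathbb F_2^2\longrightarrow\mathfrak t/\bar I\mathfrak t=0 .$$
The first map kills the two classes predicted by Kummer theory, because $\hat G\to\hat G/\hat G[2]\cong\hat G$ is multiplication by $2$. Hence $\pi_1(R[G]^\wedge/2)$ has dimension at least four, whereas (\ref{claim}) predicts two.

\section{Derived Completions}\label{completions}

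Tensor products are derived, modules are bounded below, and $M/\ell$ denotes the cofibre of $\ell$ when $M$ is a spectrum or a complex.

Let $A$ be a connective commutative ring spectrum, and let $A\to\F$ be a homomorphism with fibre $\mathfrak m$. For an $A$-module $M$, the completion $M^\wedge$ is the total spectrum of $M\otimes_A\F^{\otimes_A(\bullet+1)}$, or equivalently $\lim_nM\otimes_AA/\mathfrak m^{\otimes n}$. This functor is exact and multiplicative, takes $\ell$-complete values, and lowers connectivity by at most one. It inverts the maps which $\F\otimes_A-$ inverts, and it fixes $\F$-modules \cite[Proposition 3.2]{C1}. By the Postnikov tower, an $\ell$-complete module $M$ therefore satisfies $M\simeq M^\wedge$ if each $\pi_i(M/\ell)$ is killed by a power of $\pi_0\mathfrak m$.

We will also use the fact that a homotopy group of an $\ell$-complete spectrum has no nonzero $\ell$-divisible subgroup.

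\begin{Theorem}[Hebestreit--Scholze {\cite[Theorem B and its proof]{HS}}]\label{HS}
Let $B$ be a commutative augmented $\F$-algebra whose augmentation ideal $I$ satisfies $I=I^2$. There is a unique connective commutative $B$-algebra $\mc E(B)$ with $\pi_0\mc E(B)=B/I$ for which the multiplication $\mc E(B)\otimes_B\mc E(B)\to\mc E(B)$ is an equivalence. The fibre $\mc I(B)$ of $B\to\mc E(B)$ satisfies $\mc I(B)\otimes_BN\simeq0$ if and only if $I$ kills $\pi_*N$.
\end{Theorem}

By uniqueness, $\mc E$ commutes with filtered colimits. Likewise, if $B\to B'$ is a map of augmented algebras with $IB'=I'$, then
\begin{equation}\label{base}
\mc E(B')\simeq\mc E(B)\otimes_BB',\qquad\mc I(B')\simeq\mc I(B)\otimes_BB'.
\end{equation}

\begin{Proposition}\label{properties}
Let $R$ be a torsion free commutative ring with a homomorphism to $\F$. Suppose that the augmentation ideal of $\bar R=R/\ell$ is idempotent, and let $M$ be an $R$-module.
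\begin{enumerate}
\item $M^\wedge/\ell\simeq M\otimes_R\mc E(\bar R)$.
\item If $A\to R$ satisfies $\pi_0(\F\otimes_AR)=\F$, then the completions of $M$ over $A$ and over $R$ agree.
\end{enumerate}
\end{Proposition}

\begin{proof}
The module $M\otimes_R\mc E(\bar R)$ is complete. The fibre of the map to it from $M/\ell$ is $M\otimes_R\mc I(\bar R)$, and $\F\otimes_R\mc I(\bar R)=(\F\otimes_R\bar R)\otimes_{\bar R}\mc I(\bar R)\simeq0$. This proves (1).

It also shows that the fibre $N$ of $M\to M^\wedge$ satisfies $\F\otimes_RN\simeq0$. In (2), $R$ acts on $\pi_*(\F\otimes_AR)$ through $\F$. Hence $\F\otimes_AN=(\F\otimes_AR)\otimes_RN\simeq0$. By (1), $M^\wedge$ is complete over $A$.
\end{proof}

\begin{Example}\label{torus}
Let $X$ be a $\Q_\ell$-vector space. Since $H_*(X,\F)=\F$, we have $\mc E(\F[X])=\F$ and $\Z[X]^\wedge=\Z_\ell$. For a subgroup $T\subseteq X$, (\ref{base}) gives
$$\pi_*\mc E(\F[X/T])=H_*(T,\F)=\Lambda^*(T/\ell).$$
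\end{Example}

\section{Representation Rings of Galois Groups}

From now on $F$ is admissible, $G=G_F$, and subgroups are closed. Each subgroup $H$ is again the absolute Galois group of an admissible field. We use the groups of continuous homomorphisms
$$T_H=\Hom(H,\Z_\ell),\qquad X_H=\Hom(H,\Q_\ell),\qquad\hat H=\Hom(H,\mu).$$
By Kummer theory $\hat H$ is divisible, so the natural map $e:X_H\to\hat H$ is onto, with kernel $T_H$. The Kummer map $\kappa:F^\times\to T_G$ identifies $T_G$ with $(F^\times)^\wedge_\ell$. Let $I_H\subset R[H]$ and $\bar I_H\subset\bar R[H]=R[H]/\ell$ be the augmentation ideals.

\begin{Lemma}\label{idempotent}
For every subgroup $H$ we have $\bar I_G^{\,2}\,\bar R[H]=\bar I_H$. In particular $\bar I_G$ is idempotent and generates $\bar I_H$.
\end{Lemma}

\begin{proof}
By passage to colimits we may assume that $H$ is open. For open $J$, put $B_J=\bar R[J]/\bar I_G^{\,2}\bar R[J]$. Restriction and induction pass to these quotients. We must show that every representation $V$ of $H$ equals $\dim V$ in $B_H$.

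A one-dimensional character $\psi$ of $J$ occurs in the restriction of $W=\Ind_J^G\psi$. If $n=\dim W$, then $\sum_i(-1)^i\Lambda^iW\cdot\psi^{n-i}=0$ in $R[J]$, so $(\psi-1)^n\in\bar I_G\bar R[J]$. Hence $\psi^q=1$ in $B_J$ for every power $q\ge2[G:J]$ of $\ell$. Every such character is a $q$-th power, so they all equal $1$ in $B_J$.

Next consider an irreducible representation of $J$ which has dimension greater than one and factors through an $\ell$-group. It is $\Ind V'$ for a representation $V'$ of a normal subgroup of index $\ell$. By induction on dimension, it equals $(\dim V')\Ind1$ in $B_J$. This is zero, since $\Ind1$ is a sum of $\ell$ characters.

For general $V$, let $J\subseteq H$ be the preimage of a Sylow $\ell$-subgroup of $H/\ker V$. We have shown that $V|_J=\dim V$ in $B_J$, so $(\Ind_J^H1)(V-\dim V)=0$ in $B_H$. It remains to see that $\Ind_J^H1$ is a unit. Any representation $U$ of $H$ is a summand of the restriction of a representation of $G$. Over any residue field of $B_H$, the polynomial $\sum_i\Lambda^iU\,t^i$ therefore divides a power of $1+t$. Its leading coefficient is a unit, so it is $(1+t)^{\dim U}$, and $U$ maps to $\dim U$. In particular $\Ind_J^H1$ is nonzero in every residue field.
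\end{proof}

Write $R_i(H)=\pi_iR[H]^\wedge$, and let $\tI_H$ be $\pi_0$ of the fibre of $R[H]\to R[H]^\wedge$.

\begin{Proposition}\label{mackey}
These groups have the following properties.
\begin{enumerate}
\item {\bf Low degrees:} $R_0(H)=\Z_\ell$, so $R[H]$ acts on $R_*(H)$ through the dimension. There is an exact sequence $0\to R_1(H)\to\tI_H\to I_H\to0$, and we write $\bar y\in I_H$ for the image of $y\in\tI_H$. Moreover $\tI_H/\ell=\pi_0\mc I(\bar R[H])$ and $\tI_H=I_H\tI_H+\ell\tI_H$.
\item {\bf Transfers:} For $J$ open in $H$, induction defines maps $\tr_J^H$ on $R_*$ and on $\tI$. They are transitive and satisfy the double coset formula and the projection formulas. Inner automorphisms act trivially.
\item {\bf Sylow subgroups:} If $P$ is a Sylow $\ell$-subgroup of $G$, then $\pi_*(R[G]^\wedge/\ell^n)\to\pi_*(R[P]^\wedge/\ell^n)$ is injective.
\end{enumerate}
\end{Proposition}

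\begin{proof}
The $\ell$-complete ring $R[H]^\wedge$ has $\Z_\ell$ as a retract, and its reduction is $\mc E(\bar R[H])$. So it is connective with $\pi_0=\Z_\ell$. The fibre has $\pi_{-1}=\Z_\ell/\Z$, which is uniquely $\ell$-divisible. Together with $\F\otimes_{\bar R[H]}\mc I(\bar R[H])\simeq0$, this gives (1).

By Lemma \ref{idempotent} and Proposition \ref{properties}(2), $R[J]^\wedge$ is the completion of $R[J]$ as an $R[H]$-module whenever $J\subseteq H$. The maps and identities in (2) are obtained by completing $R[H]$-linear ones.

For $H$ open of index prime to $\ell$, $\tr_H^G\res^G_H$ is multiplication by a unit. Since $R[P]^\wedge/\ell^n$ is the colimit of the $R[H]^\wedge/\ell^n$ over the open $H\supseteq P$, we obtain (3).
\end{proof}

\begin{Definition}
The homomorphism $e:\Z[X_H]\to R[H]$ and Example \ref{torus} give a map from the augmentation ideal of $\Z[X_H]$ to $\tI_H$. Let $u(x)\in\tI_H$ be the image of $[x]-1$. It is natural in $H$, it lifts $e(x)-1$, and
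\begin{equation}\label{cocycle}
u(x+y)=u(x)+e(x)u(y).
\end{equation}
Its restriction to $T_H$ is a homomorphism $s:T_H\to R_1(H)$, whose values we call \emph{Kummer classes}.
\end{Definition}

\begin{Lemma}\label{transfer}
Let $J$ be normal of index $\ell$ in $H$, and let $x\in T_J$ have corestriction $\cores x\in T_H$.
\begin{enumerate}
\item If $\chi=e(\cores x/\ell)$ is nontrivial, there are $\psi\in\hat J$ and $\psi'\in\widehat{\ker\chi}$ which induce the same representation of $H$.
\item $\tr_J^Hs(x)=s(\cores x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $g$ generate $H/J$, and put $y=\cores x/\ell\in X_H$. The conjugates of $x-y|_J$ sum to zero, so $x+gz=y|_J+z$ for some $z\in X_J$. Put $\psi=e(z)$ and $V=\Ind_J^H\psi$. Then $\psi\cdot\chi|_J=g\psi$, so $V\otimes\chi\cong V$. If $\chi\ne1$, it has order $\ell$, and by Clifford theory $V$ is induced from a character $\psi'$ of $J'=\ker\chi$. As $V$ factors through an $\ell$-group, this proves (1).

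By (\ref{cocycle}) we have $u(gz)+s(x)=u(z)+\psi\cdot\res u(y)$. Transferring to $H$ gives $\tr s(x)=V\cdot u(y)$. If $\chi=1$, then $y\in T_H$ and this is $\ell s(y)=s(\cores x)$. Otherwise $y|_{J'}\in T_{J'}$, so $\psi'$ acts trivially on $\res_{J'}u(y)$. Then
$$V\cdot u(y)=\tr_{J'}^H(\psi'\cdot\res u(y))=\tr_{J'}^H\res u(y)=\sum_{i=0}^{\ell-1}\chi^iu(y)=u(\ell y)=s(\cores x).\qedhere$$
\end{proof}

\begin{Proposition}\label{steinberg}
For $a\in F\setminus\{0,1\}$, the product $s\kappa(a)\cdot s\kappa(1-a)$ vanishes in $R_2(G)$.
\end{Proposition}

\begin{proof}
We follow Tate's argument for the Galois symbol \cite{Ta}. Write $c_E(a)$ for this product over a finite separable extension $E$ of $F$, and let $b^\ell=a$. If $b\in E$, then $c_E(a)=\ell\sum_{\zeta^\ell=1}c_E(\zeta b)$. If not, then $1-a$ is the norm of $1-b$, and Lemma \ref{transfer} gives $c_E(a)=\ell\tr c_{E(b)}(b)$. The transfers of all the $c_E(a)$ therefore generate an $\ell$-divisible subgroup of $R_2(G)$, which must be zero.
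\end{proof}

\section{The Representational Assembly}\label{assembly}

We recall two standard consequences of the norm residue theorem \cite{V} for an admissible field.

First, the mod $\ell^n$ cohomology of $G$ is generated by classes which lift to $T_G$. So the Bocksteins vanish, and the $\ell$-primary torsion of $K_i^M(F)$ is divisible. Hence $K_i^M(F)^\wedge_\ell$ is torsion free and agrees with the Ext-completion. In particular, linear and bilinear maps from Milnor $K$-groups to homotopy groups of $\ell$-complete spectra extend uniquely to the completions.

Second, the $E_2$-term of the mod $\ell^n$ motivic spectral sequence \cite{FS} is spanned by products of symbols with powers of the Bott element. These are permanent cycles, and so
\begin{equation}\label{structure}
\pi_*\bK(F)^\wedge_\ell=K_*^M(F)^\wedge_\ell[\beta].
\end{equation}

Choose an admissible subfield $k\subseteq F$ with $\operatorname{cd}_\ell k\le1$. The field generated by $\mu$ will do, and the construction is compatible with enlarging $k$. Put $\bL=\bK(k)^\wedge_\ell[\beta^{-1}]$. By (\ref{structure}), $\bL$ is $\ell$-complete and $\tau_{\ge0}\bL=\bK(k)^\wedge_\ell$. Snaith's theorem presents $KU_\ell$ as the $\ell$-complete ring obtained from $\Sigma^\infty_+B\mu$ by inverting $\beta$. As in \cite{BCM}, the map $\Sigma^\infty_+B\mu\to\bK(k)$ therefore gives a map of commutative ring spectra $KU_\ell\to\bL$.

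\begin{Lemma}\label{atiyah}
For a finite group $Q$, the natural map $\bK(k,Q)^\wedge_\ell\to\tau_{\ge0}(\bL^{BQ})$ is the localization at the ideal of virtual representations of dimension divisible by $\ell$.
\end{Lemma}

\begin{proof}
Suppose first that $Q$ is an $\ell$-group. Then $k$ is a splitting field, and both sides are free $\bK(k)^\wedge_\ell$-modules whose rank is the number of conjugacy classes. The determinant of the map lies in $\Z_\ell$, and may be computed over $\bar k$. By Suslin's theorems \cite{Su}, passing through the Witt vectors in positive characteristic, we may replace $\bK(\bar k)^\wedge_\ell$ by $ku_\ell$. The determinant is then a unit by Atiyah's theorem \cite{A}.

In general, let $S$ be a Sylow $\ell$-subgroup of $Q$. The class $\Ind_S^Q1$ is a unit in the target, whose $\pi_0$ is local, and in the localized source. The homotopy groups of each are therefore the stable elements in the corresponding groups for $S$. These agree by the first case, applied to $S$ and its subgroups.
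\end{proof}

Let $F^s$ be the separable closure of $F$. The functor $V\mapsto(V\otimes_kF^s)^G$ gives a map $\bK(k,Q)^\wedge_\ell\to\bK(F)^\wedge_\ell$ for each finite quotient $Q$ of $G$. It factors through the localization, so we obtain ring maps
$$\bA(G)\longrightarrow\colim_Q\tau_{\ge0}(\bL^{BQ})\longrightarrow\bK(F)^\wedge_\ell .$$
The target is complete over $\bA(G)$, and we define $\alpha:\bA(G)^\wedge\to\bK(F)^\wedge_\ell$ by completing.

When $k$ is algebraically closed, $\bL=KU_\ell$, and Lemma \ref{atiyah} gives $\F\otimes_{\bK(k,G)}\bA(G)\simeq\F$. In that case $\bK(k,G)^\wedge\simeq\bA(G)^\wedge$, and $\alpha$ is the map of \cite{C2,CJ}.

By Atiyah's theorem, $\bA(G)/\beta$ is a discrete ring, namely the colimit of the $(\ell,I_Q)$-adic completions of the rings $R[Q]$. This ring is flat over $R[G]$, with fibre $\F$ over $\F$. Proposition \ref{properties}(2) now gives
\begin{equation}\label{modbeta}
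\bA(G)^\wedge/\beta=\bA(G)^\wedge\otimes_{ku_\ell}\Z_\ell\simeq R[G]^\wedge .
\end{equation}
Using (\ref{structure}), we define the ring homomorphism $\rho=\pi_*(\alpha/\beta):R_*(G)\to K_*^M(F)^\wedge_\ell$.

Let $\mc P(G)=(\tau^{\le1}R\Gamma(G,\mu))[1]$ be the spectrum of $\mu$-torsors on $BG$. It has $\pi_0=\hat G$ and $\pi_1=\mu$. The map $\Sigma^\infty_+B\mu\to KU_\ell$ sends it to the spectrum of units $gl_1\bA(G)$. In $gl_1(\bA(G)^\wedge)$ it lands in the connected cover, which is $\ell$-complete. We obtain a natural map
\begin{equation}\label{units}
\mc P(G)^\wedge_\ell=(\tau^{\le1}R\Gamma(G,\Z_\ell))[2]\longrightarrow gl_1(\bA(G)^\wedge).
\end{equation}

\begin{Lemma}\label{kummer}
With a suitable choice of the sign of $\kappa$, we have $\rho s\kappa(a)=\{a\}$ for $a\in F^\times$.
\end{Lemma}

\begin{proof}
On $\pi_1$, (\ref{units}) is a map $s':T_G\to\pi_1\bA(G)^\wedge=R_1(G)$. Modulo $\beta$, it comes from extending $\hat G\to\tau_{\ge1}gl_1R[G]^\wedge$ over $T_G[1]$, the cofibre of $X_G\to\hat G$. The null-homotopy on $X_G$ is unique, so it is the one given by $\Z[X_G]^\wedge=\Z_\ell$. Thus $s'=s$ up to a universal sign.

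By construction, the composite $\mc P(G)\to gl_1\bK(F)^\wedge_\ell$ sends a $\mu$-torsor to its associated line over $F$. It is therefore given by
$$(\tau^{\le1}R\Gamma(G,\mu))[1]\longrightarrow(\tau^{\le1}R\Gamma(G,F^{s\times}))[1]=F^\times[1].$$
After completion, this induces the Kummer isomorphism on $\pi_1$.
\end{proof}

\section{A Calculation}

In this section we bound the part of $R_1$ which does not consist of Kummer classes. We use the following theorem of Langlands and Deligne \cite[Section 1]{D}; see also \cite{KZ}.

Let $Q$ be a finite $\ell$-group. Form the free abelian group on the conjugacy classes of pairs $(J,\psi)$, where $J\subseteq Q$ and $\psi\in\hat J$. Induction maps this group onto $R[Q]$, and the kernel is generated by elements of two types.
\begin{enumerate}
\item[(I)] $(J,\psi|_J)-\sum_{\chi\in\widehat{H/J}}(H,\psi\chi)$, where $[H:J]=\ell$ and $\psi\in\hat H$.
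\item[(II)] $(J,\psi)-(J',\psi')$, where $J\ne J'$ have index $\ell$ in a subgroup $H$, and $\psi$ and $\psi'$ induce the same irreducible representation of $H$.
\end{enumerate}
In type (II), $N=J\cap J'$ acts on the induced representation by scalars. So $\psi|_N=\psi'|_N$, and the $\ell$ extensions of this character to $J$ are the $H$-conjugates of $\psi$. Thus $(N,\psi|_N)-\ell(J,\psi)$ is of type (I), and likewise for $J'$. It follows that $\ell$ times any relation is a combination of relations of type (I).

\begin{Proposition}\label{exponent}
$R_1(G)=s(T_G)\oplus S(G)$, where $S(G)=\ker\rho\cap R_1(G)$ is killed by $\ell$.
\end{Proposition}

\begin{proof}
The splitting follows from Lemma \ref{kummer}. It suffices to show that $\ell S(G)\subseteq\ell^2S(G)$, for then $\ell S(G)$ is $\ell$-divisible. Since $\pi_1(R[G]^\wedge/\ell^2)=R_1(G)/\ell^2$, Proposition \ref{mackey}(3) allows us to assume that $G$ is a pro-$\ell$ group.

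By Lemma \ref{transfer}, all transfers pass to the quotients $\tI_H/s(T_H)$. In these quotients $u(x)$ depends only on $\psi=e(x)$, and we write it as $u(\psi)$. For $[H:J]=\ell$, put $v_J^H=\sum_{\chi\in\widehat{H/J}}u(\chi)$. For $\psi\in\hat H$, the projection formula and (\ref{cocycle}) give
\begin{equation}\label{typeone}
\tr_J^Hu(\psi|_J)+v_J^H=\sum_{\chi\in\widehat{H/J}}u(\psi\chi).
\end{equation}
Extend the definition of $v$ to all open subgroups by the rule $v_N^H=\tr_J^Hv_N^J+[J:N]v_J^H$. To see that the result does not depend on the chain of subgroups, the Jordan--H\"older argument reduces us to the case $H/N\cong(\Z/\ell)^2$. In that case (\ref{typeone}) shows that every chain gives $\sum_{\chi\in\widehat{H/N}}u(\chi)$.

Put $\Theta(J,\psi)=\tr_J^Gu(\psi)+v_J^G$. This lifts $\Ind_J^G\psi-[G:J]$ and is invariant under conjugation. By (\ref{typeone}), $\Theta$ kills the relations of type (I). So $\ell\Theta$ kills all relations.

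Let $M\subseteq\tI_G$ be the subgroup generated by all the $\tr_J^Gu(x)$. It maps onto $I_G$, since the elements $\Theta(J,\psi)$ lift to it. It is an $R[G]$-submodule, by the projection formulas, the monomiality of irreducible representations, and the identity $e(y)u(x)=u(x+y)-u(y)$. Thus $\tI_G=M+R_1(G)$ and $I_G\tI_G\subseteq M$. By Proposition \ref{mackey}(1), $\tI_G=M+\ell R_1(G)$, so
$$R_1(G)=(M\cap R_1(G))+\ell R_1(G).$$
Since $\tr_J^Gu(\psi)=\Theta(J,\psi)-\Theta(J,1)$, an element of $M\cap R_1(G)$ is, modulo $s(T_G)$, the value of $\Theta$ on a relation. Hence $\ell R_1(G)\subseteq s(T_G)+\ell^2R_1(G)$, as required.
\end{proof}

\section{Heisenberg Classes}

We now show that the relations of type (II) give nonzero classes. A \emph{line} for $H$ is a subgroup $\lambda\subset\hat H$ of order $\ell$, and $H_\lambda$ denotes its kernel.

\begin{Definition}
Let $\lambda\ne\lambda'$ be lines for $H$. Suppose that $z\in X_{H_\lambda}$ and $z'\in X_{H_{\lambda'}}$ satisfy $\Ind e(z)\cong\Ind e(z')=V$. Choose $y_\chi\in X_H$ with $e(y_\chi)=\chi$. The associated \emph{Heisenberg class} is
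$$h=\Big(\tr u(z)+\sum_{\chi\in\lambda}u(y_\chi)\Big)-\Big(\tr u(z')+\sum_{\chi\in\lambda'}u(y_\chi)\Big).$$
Both brackets lift $V-\ell$, so $h\in R_1(H)$.
\end{Definition}

Here $V$ is irreducible. Otherwise, since it factors through an $\ell$-group, it would be a sum of $\ell$ characters stable under translation by a group of order $\ell^2$.

Let $P\subseteq G$ be a pro-$\ell$ subgroup. Write $\bar R=\bar R[P]$, $\mc E=\mc E(\bar R)$, $\mc I=\mc I(\bar R)$ and $D=\F[\hat P]$. Let $\partial:\bigoplus_\lambda\bar R[P_\lambda]\to\bar R$ be induction, and let $\mathfrak t$ be its image. Put
$$C=\Big(\bigoplus_\lambda\bar R[P_\lambda]\Big)\Big/\big\langle\partial(a)b-\partial(b)a\big\rangle,\qquad\mc C=[\,C\xrightarrow{\partial}\bar R\,],$$
with $\bar R$ in degree zero. Multiplication by $a$ is a null-homotopy of multiplication by $\partial a$ on $\mc C$.

\begin{Lemma}\label{acyclic}
If $\mathfrak t$ kills the homology of a complex $\mc Y$ of $\bar R$-modules, then $\F\otimes_D(\mc I\otimes_{\bar R}\mc Y)\simeq0$.
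\end{Lemma}

\begin{proof}
We may assume that $\mc Y$ is a single module over $B=\bar R/\mathfrak t$. The irreducible representations of dimension greater than one lie in $\mathfrak t$, so $D\to B$ is onto. By (\ref{base}),
$$\mc I\otimes_{\bar R}\mc Y\simeq\mc I(B)\otimes_B\mc Y\simeq\mc I(D)\otimes_D\mc Y,$$
and $\F\otimes_D\mc I(D)\simeq0$.
\end{proof}

Let $\mc V$ be a set of irreducible representations of $P$ of dimension $\ell^r$, closed under twisting by $\hat P$. Let $\nu:\bar R\to\F$ count the constituents which lie in $\mc V$. This map is $D$-linear.

\begin{Lemma}\label{count}
If the lines $\lambda_0,\dots,\lambda_r$ are linearly independent and $a_j\in\bar R[P_{\lambda_j}]$, then $\nu(\partial a_0\cdots\partial a_r)=0$.
\end{Lemma}

\begin{proof}
The product has the form $\Ind_N^PU$, where $N=\bigcap P_{\lambda_j}$ has index $\ell^{r+1}$. The value of $\nu$ on it is $\sum_{V\in\mc V}\langle U,V|_N\rangle$. The summand is constant on the orbits of $\widehat{P/N}$, so only the fixed $V$ contribute mod $\ell$. By Clifford theory, $V|_N$ is $m$ times a sum of $t$ distinct irreducibles. If $V$ is fixed, then $m^2t=\ell^{r+1}$, while $mt\le\ell^r$. So $\ell$ divides $m$.
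\end{proof}

\begin{Proposition}\label{detect}
Let $r=1$. For each line $\eta$ there is a homomorphism $\phi_\eta:\tI_P\to\F$ with the following properties.
\begin{enumerate}
\item It kills the Kummer classes, and it kills $\tr_J^PR_1(J)$ for every proper open subgroup $J$.
\item On a Heisenberg class with lines $\lambda,\lambda'$ and with $V\in\mc V$, its value is $\delta_{\eta\lambda}-\delta_{\eta\lambda'}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Define $f_\eta:C\to\F$ to be $\nu\partial$ on the summand indexed by $\eta$, and zero on the others. It is well defined by Lemma \ref{count}, and it is $D$-linear. By Lemma \ref{acyclic} for $\mc C$, the map $\mc I\otimes_{\bar R}C\to\mc I$ becomes an equivalence under $\F\otimes_D-$. So the composite $\mc I\otimes_{\bar R}C\to C\to\F$ extends uniquely to a $D$-linear map $\phi_\eta:\mc I\to\F$.

We regard $\phi_\eta$ as a function on $\tI_P$. Since $\mc I\otimes_{\bar R}\bar R[P_\lambda]=\mc I(\bar R[P_\lambda])$, it satisfies
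$$\phi_\eta(\tr y)=\delta_{\eta\lambda}\,\nu(\Ind\bar y)\qquad(y\in\tI_{P_\lambda}).$$
By (\ref{cocycle}), $\phi_\eta\circ u$ is additive on the divisible group $X_P$, so it is zero. Both assertions follow.
\end{proof}

The next lemma is a known fact about rigid fields; compare \cite{W}.

\begin{Lemma}\label{rigid}
Let $P$ be non-abelian, with fixed field $E$. Then $a$ and $1-a$ are linearly independent in $E^\times/\ell$ for some $a\in E\setminus\{0,1\}$.
\end{Lemma}

\begin{proof}
Otherwise $K_2(E)/\ell=\Lambda^2(E^\times/\ell)$, since $-1$ is an $\ell$-th power. As $P^{ab}$ is torsion free, the Merkurjev--Suslin theorem then shows that $H^2(P^{ab},\F)\to H^2(P,\F)$ is injective. The five term exact sequence gives $H^1([P,P],\F)^P=0$, so $[P,P]=1$.
\end{proof}

\begin{Theorem}\label{nonzero}
If a Sylow $\ell$-subgroup $P_0$ of $G$ is non-abelian, then $R_1(G)\ne s(T_G)$.
\end{Theorem}

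\begin{proof}
We will transfer a Heisenberg class from an open subgroup, chosen so that the conjugates of the class cannot cancel.

Let $F_0$ be the fixed field of $P_0$, and take $a\in F_0$ as in Lemma \ref{rigid}. Choose compatible roots $a_n=a^{1/\ell^n}$. Let $H_n$ and $P_n$ be the absolute Galois groups of $F(a_n)$ and $F_n=F_0(a_n)$. Then $H_0/H_n\cong P_0/P_n\cong\Z/\ell^n$, and $P_n$ is a Sylow subgroup of $H_n$. The elements $a_n$ and $1-a_n$ are independent in $F_n^\times/\ell$, because their norms to $F_0$ are $\pm a$ and $1-a$.

Let $U\subseteq H_0$ be open and normal in $G$. The image of $U\cap P_0$ in $\lim_nP_0/P_n=\Z_\ell$ is open, so we can fix $n\ge1$ with $P_{n-1}\subseteq UP_n$. Put
$$H=H_n,\qquad P=P_n,\qquad W=N_G(P)/P,\qquad W_H=N_H(P)/P .$$
Let $\lambda$ and $\lambda'$ be the lines given by $1-a_n$ and $a_n$ respectively, for $H$ and for $P$.

The cyclic group $P_0/P$ is a Sylow $\ell$-subgroup of $W$. An element $w\in W$ of order $\ell$ is therefore conjugate into $P_{n-1}/P$, and so it has a representative in $UP\subseteq H_0$. It does not lie in $W_H$, which has order prime to $\ell$. Hence $w$ multiplies $a_n$ by a primitive $\ell$-th root of unity. In particular $w$ fixes $\lambda'$.

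If $w$ fixed $\lambda$, it would fix the class of $1-a_n$ in $F_n^\times/\ell$. Then $1-a_{n-1}=\prod_{i=0}^{\ell-1}w^i(1-a_n)$ would be an $\ell$-th power in $F_n$. By Kummer theory this contradicts the independence of $a_{n-1}$ and $1-a_{n-1}$. So the stabilizer $W_\lambda$ has order prime to $\ell$, while $W_{\lambda'}$ does not. In particular $\lambda$ and $\lambda'$ lie in different $W$-orbits.

Apply Lemma \ref{transfer}(1) to $H_{n+1}\subset H$ and $x=\kappa(1-a_{n+1})$. It provides a Heisenberg class $h\in R_1(H)$ with lines $\lambda,\lambda'$. Expand $\res^G_P\tr_H^Gh$ by the double coset formula. The terms with $P\not\subseteq gHg^{-1}$ are transfers from proper subgroups of $P$. By Sylow's theorem in $H$, the remaining terms are indexed by $w\in W/W_H$. They are Heisenberg classes for $P$ with lines $w\lambda,w\lambda'$. Taking for $\mc V$ all irreducibles of dimension $\ell$, we obtain
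$$\phi_\lambda(\res^G_P\tr_H^Gh)=\sum_{w\in W/W_H}(\delta_{\lambda,w\lambda}-\delta_{\lambda,w\lambda'})=[W_\lambda:W_H]\ne0\quad\text{in }\F .$$
So $\tr_H^Gh$ is not a Kummer class.
\end{proof}

\begin{Theorem}\label{higher}
If $P\subseteq G$ is a free pro-$\ell$ group of rank $2r\ge2$, then $R_r(P)$ contains an element of order $\ell$.
\end{Theorem}

\begin{proof}
Choose a surjection $P\to P_1\times\dots\times P_r$, where each $P_j$ is free of rank two. Then $\hat P=\prod\hat P_j$. We use the subscript $j$ for the constructions above applied to $P_j$.

A non-abelian quotient of $P_j$ of order $\ell^3$ gives a Heisenberg class, with representation $V_j$ and first line $\lambda_j$. Let $\mc V_j$ consist of the twists of $V_j$. Subtracting a Kummer class, we obtain $h_j\in S(P_j)$ with $\phi_{\lambda_j}(h_j)=1$. The product $h_1\cdots h_r\in R_r(P)$ is killed by $\ell$, and we will show that it is nonzero in $\pi_r\mc E$.

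The complex $\mc E_j\otimes_{\bar R_j}\mc C_j$ is the cofibre of the map from the pushout of $\mc I_j\leftarrow\mc I_j\otimes_{\bar R_j}C_j\to C_j$ to $\bar R_j$. So $\phi_{\lambda_j}$ and $f_{\lambda_j}$ together define a $D_j$-linear map $g_j:\mc E_j\otimes_{\bar R_j}\mc C_j\to\F[1]$. It restricts to $f_{\lambda_j}$ on $\mc C_j$, and it takes the value $\pm1$ on $h_j$.

For the group $P$, define $\mc C^{(j)}=[C^{(j)}\to\bar R]$ in the same way as $\mc C$, using only the lines in $\prod\hat P_i$ whose last nonzero coordinate is the $j$-th. Put $\mc Y=\mc C^{(1)}\otimes_{\bar R}\dots\otimes_{\bar R}\mc C^{(r)}$. Every line occurs in some factor, so $\mathfrak t$ kills the homology of $\mc Y$. Let $\mc V$ consist of the twists of $V_1\otimes\dots\otimes V_r$, and let $\Lambda$ be the span of the $\lambda_j$. For $a_j$ in the summand of $C^{(j)}$ indexed by $\eta_j$, put
$$f(a_1,\dots,a_r)=\begin{cases}\nu(\partial a_1\cdots\partial a_r)&\text{if all }\eta_j\subseteq\Lambda,\\0&\text{otherwise.}\end{cases}$$
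A defining relation of $C^{(j)}$ needs checking only when exactly one of the $r+1$ lines involved lies outside $\Lambda$. The lines are then independent, and Lemma \ref{count} applies. Thus $f$ defines a $D$-linear map $\mc Y\to\F[r]$. By Lemma \ref{acyclic}, it extends to $g:\mc E\otimes_{\bar R}\mc Y\to\F[r]$.

Pull $g$ back along the inflation $\bigotimes_j(\mc E_j\otimes_{\bar R_j}\mc C_j)\to\mc E\otimes_{\bar R}\mc Y$, where the outer tensor product is over $\F$. We have $\nu(W_1\cdots W_r)=\prod\nu_j(W_j)$ for $W_j\in\bar R_j$. So the pullback agrees up to sign with $\bigotimes g_j$ on $\bigotimes\mc C_j$. Since $D=\bigotimes D_j$, Lemma \ref{acyclic} shows that $D$-linear extensions from $\bigotimes\mc C_j$ are unique. Hence $g(h_1\cdots h_r)=\pm1$.
\end{proof}

\section{Descent and Proof of the Main Theorems}

It remains to show that the extra classes disappear when $\beta$ is inverted. Let $\mc F(G)$ be the fibre of $\alpha$, reduced mod $\ell$ and with $\beta$ inverted. It is a module over $\bA(G)^\wedge$. By (\ref{structure}) and Lemma \ref{kummer}, $\alpha$ is onto on homotopy groups mod $\ell^n$. So $\pi_*\mc F(G)$ is a subgroup of $\pi_*(\bA(G)^\wedge/\ell)[\beta^{-1}]$.

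\begin{Proposition}\label{descent}
The spectrum $\mc F$ has the following properties.
\begin{enumerate}
\item {\bf Continuity:} $F\mapsto\mc F(G_F)$ commutes with filtered unions of admissible fields.
\item {\bf Sylow subgroups:} Restriction to a Sylow $\ell$-subgroup is injective on $\pi_*\mc F$.
\item {\bf Finite descent:} If $N$ is open and normal in $G$, with quotient $Q$, then $\mc F(G)\simeq\mc F(N)^{hQ}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Equivalences of connective $ku_\ell$-modules are detected mod $\beta$. By (\ref{modbeta}), Section \ref{completions} and Lemma \ref{idempotent}, $\bA(G_F)^\wedge/\ell$ is therefore continuous in $F$, and
$$\bA(H)^\wedge/\ell\simeq\bA(H)\otimes_{\bA(G)}\bA(G)^\wedge/\ell .$$
Since $K$-theory is continuous, (1) follows. If $H$ is open of index prime to $\ell$, the transfer makes $\bA(G)$ a module retract of $\bA(H)$. This gives (2).

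Finite Galois descent holds for $(\bK/\ell)[\beta^{-1}]$ by \cite{Th,CMNN}. For the source of $\alpha$, we start from $KU_\ell^{B(G/U)}=(KU_\ell^{B(N/U)})^{hQ}$, where $U\subseteq N$ is open and normal in $G$. The Tate spectrum $KU^{tQ}$ is rational \cite{GM}. So on $KU$-modules with $Q$-action, homotopy fixed points and homotopy orbits agree mod $\ell$. After reduction mod $\ell$, homotopy fixed points therefore commute with the colimit over $U$ and with $-\otimes_{\bA(G)}\bA(G)^\wedge$. This proves (3).
\end{proof}

The next argument adapts Thomason's use of Hilbert's Theorem 90 to construct ``inductors'' for the Bott element \cite{Th}.

\begin{Lemma}\label{inductor}
Suppose that $G$ is a pro-$\ell$ group, and that $G'$ is a normal subgroup with $G/G'$ free pro-$\ell$. If $\mc F(G')\simeq0$, then $\mc F(G)\simeq0$.
\end{Lemma}

\begin{proof}
Let $x\in\pi_n\mc F(G)$. Let $N$ run over the open normal subgroups containing $G'$, and write $Q=G/N$. By continuity, $\colim_NH^i(Q,\pi_*\mc F(N))=0$ for all $i$. So for some $N$, the class $x$ has filtration at least two in the homotopy fixed point spectral sequence. Let $Y$ be the Cayley graph of $Q$, regarded as the $1$-skeleton of $EQ$, and let $\mathbb DY_+$ be its Spanier--Whitehead dual. Then $x$ maps to zero in $\pi_n(\mc F(N)\otimes\mathbb DY_+)^{hQ}$. It suffices to find an equivariant left inverse to $\mc F(N)\to\mc F(N)\otimes\mathbb DY_+$.

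Since $G/G'$ is free, $G\to Q$ lifts to the pro-$\ell$ completion of $\pi_1(Y/Q)$. This gives a $Q$-map $C^*(Y,\Z_\ell)\to\tau^{\le1}R\Gamma(N,\Z_\ell)$ which is the identity on $H^0$. With (\ref{units}) we obtain $Q$-maps
$$\Sigma^2\mathbb DY_+\to C^*(Y,\Z_\ell)[2]\to\mc P(N)^\wedge_\ell\to gl_1(\bA(N)^\wedge).$$
The source is the cofibre of a map between finite wedges of copies of $Q_+\wedge S^1$. Such a map is a matrix over $\Z[Q]$, and can be realized by a map of based $Q$-spaces. Thus $\Sigma^2\mathbb DY_+\simeq\Sigma^\infty Z$ for a based $Q$-space $Z$. Our composite is adjoint to a $Q$-map $Z\to\Omega^\infty\bA(N)^\wedge$ which sends the base point to $1$. Subtracting $1$ and taking the adjoint again, we get a $Q$-map
$$j:\Sigma^2\mathbb DY_+\longrightarrow\bA(N)^\wedge .$$

Let $\xi\in\pi_2\bA(N)^\wedge$ be the composite of $j$ with the unit $S^2\to\Sigma^2\mathbb DY_+$. After restriction to the trivial group, $j$ factors through the standard map $\Sigma^\infty K(\Z_\ell,2)\to ku_\ell$, and the unit goes to the generator of $\pi_2\Sigma^\infty K(\Z_\ell,2)$. So $\xi$ restricts to $\beta$. By continuity, $\xi\equiv\beta$ mod $\ell$ on some open normal subgroup $N'$ of $N$. Hence $\xi$ acts invertibly on $\mc F(N')$, and by finite descent it acts invertibly on $\mc F(N)$. The equivariant composite
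$$\mc F(N)\to\mc F(N)\otimes\mathbb DY_+\xrightarrow{\ j\ }\Sigma^{-2}\mc F(N)$$
is multiplication by $\xi$, so it is an equivalence.
\end{proof}

\begin{Proposition}\label{vanish}
$\mc F(G_F)\simeq0$ for every admissible field $F$.
\end{Proposition}

\begin{proof}
By Proposition \ref{descent}, we may assume that $F$ has a finite transcendence basis $t_1,\dots,t_d$ over $k$, and that $G$ is a pro-$\ell$ group. Let $k_i$ be the separable closure of $k(t_1,\dots,t_i)$ in $F^s$, and let $G_i$ be the absolute Galois group of $Fk_i$. Then $G\supseteq G_0\supseteq\dots\supseteq G_d=1$, and each group is normal in the preceding one.

The successive quotients embed in the absolute Galois groups of $k$ and of the fields $k_{i-1}(t_i)$. These have $\operatorname{cd}_\ell\le1$, so the quotients are free pro-$\ell$. Finally, $\mc F(1)\simeq0$ by (\ref{structure}). Repeated application of Lemma \ref{inductor} gives the result.
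\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{steinberg}, $s\kappa$ extends to a ring homomorphism $K^M_*(F)\to R_*(G)$. Let $\sigma$ be its extension to the completion. Lemma \ref{kummer} gives $\rho\sigma=\mathrm{id}$ on symbols, and hence everywhere. This proves (1).

The first assertion of (2) is Proposition \ref{exponent}. It shows that $\sigma$ embeds $K^M_*(F)^\wedge_\ell$ in $R_*(G)/\text{torsion}$ and is bijective in degree one. The subring generated in degree one has reduction $K^M_*(F)/\ell^n$ for every $n$, which gives the second assertion.

For (3), let $P$ be a Sylow $\ell$-subgroup. If $P$ is abelian, then $\bar R[P]=\F[X_P/T_P]$. By Example \ref{torus}, $\pi_*(R[P]^\wedge/\ell)$ is generated by Kummer classes. So for $P$ the map $\alpha/\beta$ is bijective on mod $\ell$ homotopy groups. For $G$ it is then injective on these groups by Proposition \ref{mackey}(3), and surjective by (1). Its source and target are $\ell$-complete, so it is an equivalence. If $P$ is non-abelian, then $S(G)$ is a nonzero $\F$-vector space, by Theorem \ref{nonzero} and Proposition \ref{exponent}.

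For (4), let $k$ be the algebraically closed ground field, choose $t\in F\setminus k$, and let $E$ be the algebraic closure of $k(t)$ in $F$. Then $G\to G_E$ is onto. As $E$ is the function field of a curve, the maximal pro-$\ell$ quotient of $G_E$ is free of infinite rank. So $G$ maps onto a free pro-$\ell$ group $P$ of rank $2i$, and this surjection splits. Hence $R_i(P)$ is a summand of $R_i(G)$, and Theorem \ref{higher} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
We have seen that $\alpha$ is onto on homotopy groups mod $\ell^n$. By Proposition \ref{vanish}, the kernel is $\beta$-power torsion. By (\ref{structure}), the target has no $\beta$-torsion. This proves (1).

Since both spectra are connective, $\alpha$ is an equivalence exactly when $\alpha/\beta$ is. Moreover $\pi_1\bA(G)^\wedge=R_1(G)$, while $\pi_1\bK(F)^\wedge_\ell$ is torsion free. So (2) follows from Theorem \ref{main}(3).
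\end{proof}

\begin{thebibliography}{99}
\bibitem{A} M. F. Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math. IH\'ES 9 (1961).
\bibitem{BCM} B. Bhatt, D. Clausen and A. Mathew, \emph{Remarks on $K(1)$-local $K$-theory}, Selecta Math. 26 (2020); arXiv:2001.11622.
\bibitem{C1} G. Carlsson, \emph{Derived completions in stable homotopy theory}, J. Pure Appl. Algebra 212 (2008); arXiv:0707.2585.
\bibitem{C2} G. Carlsson, \emph{Derived representation theory and the algebraic $K$-theory of fields}, J. Topology 4 (2011); arXiv:0810.4826.
\bibitem{C3} G. Carlsson, \emph{A geometric reformulation of the representational assembly conjecture for the $K$-theory of fields with pro-$l$ absolute Galois group}, arXiv:1309.5649.
\bibitem{CJ} G. Carlsson and R. Joshua, \emph{Representation theory and the algebraic $K$-theory of geometric fields}, arXiv preprint, November 2026.
\bibitem{CJ2} G. Carlsson and R. Joshua, \emph{Algebraic $K$-theory of geometric fields: rigidity}, arXiv:1309.6045.
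\bibitem{CMNN} D. Clausen, A. Mathew, N. Naumann and J. Noel, \emph{Descent in algebraic $K$-theory and a conjecture of Ausoni--Rognes}, J. Eur. Math. Soc. 22 (2020).
\bibitem{D} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, in Modular Functions of One Variable II, Lecture Notes in Math. 349 (1973).
\bibitem{FS} E. Friedlander and A. Suslin, \emph{The spectral sequence relating algebraic $K$-theory to motivic cohomology}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\bibitem{GM} J. P. C. Greenlees and J. P. May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. 113 (1995).
\bibitem{HS} F. Hebestreit and P. Scholze, \emph{A note on higher almost ring theory}, arXiv:2409.01940.
\bibitem{KZ} H. Koch and E.-W. Zink, \emph{Extendible functions and local root numbers: remarks on a paper of R. P. Langlands}, arXiv:2112.14739.
\bibitem{L} T. Lawson, \emph{Completed representation ring spectra of nilpotent groups}, Algebr. Geom. Topol. 6 (2006); arXiv:0902.4867.
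\bibitem{Su} A. Suslin, \emph{On the $K$-theory of algebraically closed fields}, Invent. Math. 73 (1983); \emph{On the $K$-theory of local fields}, J. Pure Appl. Algebra 34 (1984).
\bibitem{Ta} J. Tate, \emph{Relations between $K_2$ and Galois cohomology}, Invent. Math. 36 (1976).
\bibitem{Th} R. W. Thomason, \emph{Algebraic $K$-theory and \'etale cohomology}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).
\bibitem{V} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).
\bibitem{W} R. Ware, \emph{Galois groups of maximal $p$-extensions}, Trans. Amer. Math. Soc. 333 (1992).
\end{thebibliography}

\end{document}
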